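\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\svm}{\mathrm{svm}}

\begin{document}

\title{Anchored Asymmetric Diffusion: Detecting the Power Index of a Time Series at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider rare events separated by independent waiting times with an inverse power law of index $1<\mu<3$, and we determine how fast the entropy of the asymmetric diffusion they generate reaches its scaling $\delta$. With the usual moving windows of length $l$, the leading correction for $2<\mu<3$ decays with the exponent $\min(\mu-2,3-\mu)/(\mu-1)$. For $\mu<2$ the entropy measured on a long sequence tends to zero. We remove both defects by starting the windows at the events, adding an explicit Jacobian term and extrapolating in $l$. The systematic error then drops to $l^{-\delta}$, and one sequence of length $M$ determines $\mu$ without ambiguity in the whole region $1<\mu<3$. For $2\le\mu<3$ the total error is $M^{-1/(\mu+1)}$, up to logarithms, and we prove that for $2<\mu<3$ no method achieves a better exponent.
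\end{abstract}

\section{Introduction}

A standard way to look for memory in a time series is to let the data drive a random walker and to measure how fast such walkers spread. Detrended Fluctuation Analysis \cite{peng} does this through a variance. The Diffusion Entropy (DE) method \cite{shg,sg} uses the Shannon entropy $S(l)$ of the displacements made in windows of length $l$, and obtains the scaling parameter from the law $S(l)\approx A+\delta\ln l$. Since it needs no moments, it is well suited to L\'evy statistics.

Grigolini, Palatella and Raffaelli \cite{gpr} applied this method to rare events whose waiting times follow an inverse power law of index $\mu$. In their \emph{Asymmetric Jump Model} (AJM) the walker takes one step forward at each event. Using the continuous time random walk and Feller's limit theorems \cite{feller} they found
\begin{equation}\label{delta}
\delta=\mu-1\quad(1<\mu<2),\qquad \delta=\frac1{\mu-1}\quad(2<\mu<3).
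\end{equation}
They also observed numerically that the AJM reaches its scaling earlier than the \emph{Symmetric Velocity Model} (SVM), in which the walker reverses its velocity at each event, and they left the reason open. The AJM remains the core of the event-based versions of the DE method \cite{culbreth}.

Equation (\ref{delta}) describes a limit. It does not say how fast the limit is reached, or whether it can be seen in a single sequence, and it gives two values of $\mu$ for one $\delta>1/2$. The authors of Ref.~\cite{flares} removed the ambiguity with a rule that uses the waiting times as jump lengths, and found numerically a short transient. The slow transient of the SVM was discussed in Ref.~\cite{aging}, and the loss of statistics at large $l$ in Ref.~\cite{flux}. None of these papers proves a rate of convergence.

More is known about related quantities. Miron \cite{miron} showed that the leading correction to the L\'evy walk propagator changes its nature at $\mu=5/2$, and Wang \emph{et al.} \cite{wang} described the rare fluctuations of the number of events. Entropic convergence to stable laws was studied in Refs.~\cite{bcg,toscani}. That work concerns sums of independent variables with two-sided limits, whereas the AJM is a counting process with a totally skewed limit.

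Here we derive the finite-time corrections to the entropy of the AJM and use them to build a better method. The main result is an estimate $\bar\mu$, made from the entropies of one sequence of length $M$, whose error in probability is, up to a power of $\ln M$,
\begin{equation}\label{main}
|\bar\mu-\mu|\le
\begin{cases}
M^{-(\mu-1)/3}, & 1<\mu\le2,\\
M^{-1/(\mu+1)}, & 2\le\mu<3.
\end{cases}
\end{equation}
For $2<\mu<3$ this exponent is the best possible. It is the one known for direct estimates of the tail \cite{hall,hallwelsh}, and to our knowledge no form of the DE method has been shown to reach it. We also prove that asymmetry alone gives no better exponent than the SVM, except possibly at $\mu=5/2$.

The paper is organized as follows. Section \ref{II} defines the two kinds of windows and shows that moving windows fail for $\mu<2$. Section \ref{III} derives the entropies of an infinitely long sequence. Section \ref{IV} treats a finite sequence and proves Eq.~(\ref{main}) and its optimality. Section \ref{V} takes stock of the results.

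\section{Diffusion Entropy and the Choice of Windows}\label{II}

Let events occur at the times $t_0=0$ and $t_j=\tau_1+\dots+\tau_j$, and let them be recorded up to time $M$. The $\tau_j$ are independent positive integers with a common law that is not confined to a shifted sublattice. Our only other assumption is
\begin{equation}\label{tail}
\Psi(n)\equiv\Pr(\tau>n)=c\,n^{-\alpha}+O(n^{-1-\alpha}),\qquad \alpha=\mu-1\in(0,2),\quad c>0 .
\end{equation}
This covers the law of Ref.~\cite{gpr} rounded up to integers, $\Psi(n)=[T/(T+n)]^\alpha$. We set
\[
\nu=1/\alpha,\qquad \gamma=\min(\alpha,1),\qquad \delta=\min(\alpha,\nu),\qquad m_l=E\min(\tau,l),
\]
and $m=E\tau$ when $\alpha>1$. The ratio $l/m_l$ grows like $l^\gamma$, with an extra factor $1/\ln l$ at $\alpha=1$. We write $X\lesssim Y$ or $X=\Ot(Y)$ if $|X|\le C(\ln l)^CY$ for some constant $C$. A quantity is \emph{negligible} if it is smaller than every power of $1/l$.

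Let $N(t)$ be the number of events in $(0,t]$. Markov's inequality, applied to $\sum_{j\le n}\min(\tau_j,l)$ and to $\exp[-\sum_{j\le n}\min(\tau_j,l)/l]$, gives
\begin{equation}\label{crude}
\Pr(N(l)<n)\le \frac{n\,m_l}{l},\qquad \Pr(N(l)\ge n)\le e^{1-nm_l/2l}.
\end{equation}

In the window $(s,s+l]$ the AJM walker advances by $N(s+l)-N(s)$. Let $\bar p(n)$ be the fraction of windows in which it advances by $n$. The measured entropy is
\[
\bar S(l)=\sum_n\eta(\bar p(n)),\qquad \eta(p)=-p\ln|p| .
\]
The absolute value lets us apply $\eta$ to approximations that may be negative. If $|p|$ and $|p'|$ are bounded by a power of $l$, then $|\eta(p)-\eta(p')|\le C\ln l\,|p-p'|+l^{-4}$. On a range of length $\Ot(l)$ it follows that
\begin{equation}\label{cont}
\int\eta(p)-\int\eta(p')=\Ot\big(\|p-p'\|_1+l^{-2}\big),
\end{equation}
and the same holds for sums.

The \emph{moving} windows of Ref.~\cite{gpr} use every origin $s=0,\dots,M-l$. We call the windows \emph{anchored} if $s$ runs over the event times only. Windows of this kind are used in the aging test of Ref.~\cite{barbi}.

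For $\alpha<1$ the choice is decisive. At most $\min(\tau_{j+1},l)$ nonempty moving windows have their origin in $[t_j,t_{j+1})$. By Wald's identity and Eq.~(\ref{crude}), the mean number of nonempty windows is at most $m_lE[N(M)+1]=O(l^{1-\alpha}M^\alpha)$. For $l\le M/2$ their fraction $q$ thus has mean $O((l/M)^{1-\alpha})$. Since $\bar S_\mov\le\eta(q)+\eta(1-q)+q\ln l$, concavity gives
\begin{equation}\label{collapse}
E\,\bar S_\mov(l)\le C\,(l/M)^{2-\mu}\ln M\qquad(1<\mu<2).
\end{equation}
The entropy therefore tends to zero for all $l\le M^s$, with any $s<1$. A given sequence may show a transient slope, but it does not persist as data are added. The factor $(l/M)^{2-\mu}$ is familiar from aging renewal theory \cite{schulz}, and a similar collapse of a conditional entropy is discussed in Ref.~\cite{okubo}.

Now let $M\to\infty$ at fixed $l$. By the law of large numbers the anchored histogram tends to $p_\anc(n)=\Pr(N(l)=n)$. For $\alpha>1$ the moving histogram tends to the stationary law $p_\mov(n)$, in which the first event comes at time $r\ge1$ with probability $\Psi(r-1)/m$. We denote their entropies by $S_\anc$ and $S_\mov$. With $\hat\psi(k)=Ee^{ik\tau}$ and $\hat\Psi(k)=\sum_{n\ge0}\Psi(n)e^{ikn}$, the Fourier transforms in the variable $l$ are
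\begin{equation}\label{mw}
\hat p_\anc=\hat\Psi\hat\psi^{\,n},\qquad
\hat p_\mov=\frac{e^{ik}}{m}\hat\Psi^2\hat\psi^{\,n-1}\quad(n\ge1).
\end{equation}

\section{Anchored Diffusion}\label{III}

We first show that the anchored count is, up to an error $\Ot(l^{-\delta})$, a known function of a single, almost stable, variable. The expansions of the entropies will follow by a change of variable.

\subsection{Continuous Time Random Walk}\label{IIIA}

The series $\sum_{n\ge1}n^{-\alpha}e^{ikn}$ equals $\Gamma(1-\alpha)(-ik)^{\alpha-1}$, or $-\ln(-ik)$ at $\alpha=1$, plus a function analytic at $k=0$. Hence the leading part of $\hat\Psi$ is
\[
\Psi_0(k)=\begin{cases}b+c\,\Gamma(1-\alpha)(-ik)^{\alpha-1},&\alpha\ne1,\\ b-c\ln(-ik),&\alpha=1,\end{cases}
\]
with a real constant $b$. For $\alpha\neq1$ this is the constant in
\begin{equation}\label{ml}
m_l=b+\frac{c\,l^{1-\alpha}}{1-\alpha}+O(l^{-\alpha}),
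\end{equation}
so that $b=m$ for $\alpha>1$.

Put $\phi(k)=ik\Psi_0(k)$. Then $e^{\phi(k)-ibk}$ is the characteristic function of a totally skewed stable variable $Z$, whose density we call $f$. The inverse transform of $e^{x\phi}$ at the point $l$ is $x^{-\nu}f(z(x))$, where
\[
z(x)=\frac{l-bx}{x^\nu}\quad(\alpha\ne1),\qquad z(x)=\frac lx-b-c\ln x\quad(\alpha=1).
\]
Direct differentiation gives $\Psi_0=\theta-i\nu\phi'$, with $\theta=(1-\nu)b$ for $\alpha\ne1$ and $\theta=c$ for $\alpha=1$. Therefore
\begin{equation}\label{jac}
\frac1{2\pi}\int e^{-ikl}\Psi_0e^{x\phi}dk=w(x)f(z(x)),\qquad w(x)=\frac{\nu l+\theta x}{x^{1+\nu}}=-z'(x).
\end{equation}
This is Feller's inversion between counts and sums, with the drift retained.

We need the following standard properties of $f$, which come from the contour integrals for $f$ and its derivatives (Ref.~\cite{zolotarev}, Sec.~2.5). As $z\to+\infty$, $f\sim\alpha cz^{-1-\alpha}$ and $f^{(j)}=O(z^{-1-\alpha-j})$. On the left, $-\ln f$ grows like $z^{-\alpha/(1-\alpha)}$ as $z\downarrow0$ for $\alpha<1$, like $e^{|z|/c}$ for $\alpha=1$, and like $|z|^{\alpha/(\alpha-1)}$ for $\alpha>1$. In the last case $f>0$ everywhere, $EZ=0$, and $f^{(j)}/f$ grows at most polynomially as $z\to-\infty$. All moments of $f^{(j)}(Z)/f(Z)$ are then finite.

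To control the errors we write $D(k)=\Oc(|k|^a)$ if
\[
D(k)\lesssim|k|^a,\qquad D(k+\sigma)-D(k)\lesssim|k|^a|\sigma/k|^\gamma\quad\text{for }|\sigma|\le|k|/2 .
\]
These classes multiply as the powers do. At $\alpha=1$ we also allow powers of $\ln|k|$ and $\ln|\sigma|$, which produce only powers of $\ln l$ below. The remainder in Eq.~(\ref{tail}) contributes to $\hat\Psi$ a function that is H\"older of order $\alpha$ if $\alpha\le1$, and whose derivative is H\"older of order $\alpha-1$ if $\alpha>1$. Since $\hat\psi=1+(e^{ik}-1)\hat\Psi$, near $k=0$ we get
\begin{align}
\alpha\le1:&\quad\hat\Psi=\Psi_0+\Oc(|k|^\alpha),&\ln\hat\psi&=\phi+\Oc(|k|^{2\alpha}),\label{e1}\\
\alpha>1:&\quad\hat\Psi=\Psi_0+im'k+\Oc(|k|^\alpha),&\ln\hat\psi&=\phi-\tfrac12vk^2+\Oc(|k|^{1+\alpha}).\label{e2}
\end{align}
Here $m'=\lim_{L\to\infty}[\sum_{n\le L}n\Psi(n)-cL^{2-\alpha}/(2-\alpha)]$, and $v=m+2m'-m^2$ is the finite part of the variance of $\tau$. These expansions and the lattice assumption give $|\hat\psi(k)|\le e^{-c_1|k|^\alpha}$ on $[-\pi,\pi]$ for some $c_1>0$. The function $e^{\phi}$ obeys such a bound on the whole line.

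Let $x$ be real, let $n=\lfloor x\rfloor$, and restrict $x$ to
\[
\mathcal X=\big[(\ln l)^{C_0},\ (l/m_l)\ln^2l\big].
\]
By Eq.~(\ref{crude}), the mass of $p_\anc$ outside $\mathcal X$ is $\Ot(l^{-\gamma})$, and $\gamma\ge\delta$. For $x\in\mathcal X$ the wave numbers beyond $k_x=(x^{-1}\ln^2l)^\nu$ are negligible. For $|k|\le k_x$ we have $x|k|^\alpha\lesssim1$, and $x|k|^{2\gamma}$ is small if $C_0$ is large enough.

If $D=\Oc(|k|^a)$, with $a>-1$, and $D$ is negligible beyond $k_x$, then
\begin{equation}\label{inv}
\int e^{-iky}D(k)\,dk\lesssim\int_0^{k_x}k^a\min(1,|ky|^{-\gamma})\,dk .
\end{equation}
To see this, write the left side as $\frac12\int e^{-iky}[D(k)-D(k+\pi/y)]dk$. Then use the bound on $D$ for $|k|\le2\pi/|y|$ and the bound on its increment elsewhere.

For $\alpha\le1$, Eq.~(\ref{e1}) and $e^{(x-n)\phi}=1+\Oc(|k|^\gamma)$ give
\[
\hat\Psi\hat\psi^{\,n}=\Psi_0e^{x\phi}+\Oc(|k|^{2\alpha-1}).
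\]
By Eq.~(\ref{inv}) with $y=l$, the error in $p_\anc(n)$ is $\Ot(l^{-\alpha}/x)$. Its integral over $\mathcal X$ is $\Ot(l^{-\delta})$.

For $\alpha>1$ we fix an integer $J\ge1$ such that
\begin{equation}\label{J}
(J+1)(2-\alpha)\ge1 .
\end{equation}
The quantities $x|k|^{1+\alpha}$, $(\Psi_0-m)xk^2$ and $(xk^2)^{J+1}$ are then all $\Oc(|k|)$. Equation (\ref{e2}) gives
\begin{equation}\label{e3}
\hat\Psi\hat\psi^{\,n}=e^{x\phi}\Big[\Psi_0+m\sum_{j=1}^J\frac{(-xvk^2/2)^j}{j!}\Big]+e^{imxk}\,\Oc(|k|).
\end{equation}
Apply Eq.~(\ref{inv}) with $y=l-mx$. An error $e^{imxk}\Oc(|k|^a)$, with $0<a\le1$, has the inverse transform
\begin{equation}\label{point}
\Ot\Big(\frac{x^{-a\delta}}{|y|+x^\delta}\Big).
\end{equation}
Splitting $\mathcal X$ at $x=l/2m$, we see that the integral of this error is $\Ot(l^{-a\delta})$. In Eq.~(\ref{e3}) we have $a=1$.

It remains to simplify the sum over $j$. We introduce
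\begin{equation}\label{small}
\varepsilon=\frac{(l/m)^\delta}{l},\qquad\lambda=\frac v2\Big(\frac lm\Big)^{1-2\delta},\qquad u=\frac{mx}l,\qquad\omega=\varepsilon z=\frac{1-u}{u^\delta}.
\end{equation}
The map $u\mapsto\omega$ is a diffeomorphism of $(0,\infty)$ onto the real line. The inverse transform of the $j$-th term is
\[
w(x)\,\frac{\lambda^j}{j!}f^{(2j)}(z)\,\chi_j,\qquad\chi_j=\frac{u^{1-j(2\delta-1)}}{\delta+(1-\delta)u}.
\]
The factor $\chi_j$ equals $1$ at $\omega=0$, is bounded as $\omega\to-\infty$, and is $O(\omega^{2j})$ as $\omega\to+\infty$. Hence $|\chi_j-1|\le C\varepsilon(1+|z|)^{2j}$. Since $w\,dx=-dz$, replacing $\chi_j$ by $1$ costs $O(|\lambda|\varepsilon)=O(l^{-\delta})$ in $L^1$.

Setting $\lambda=0$ for $\alpha\le1$, we have proved, in the whole region $1<\mu<3$,
\begin{equation}\label{L1}
\int_{\mathcal X}\big|p_\anc(\lfloor x\rfloor)-w(x)F(z(x))\big|\,dx\lesssim l^{-\delta},\qquad F=\sum_{j=0}^J\frac{\lambda^j}{j!}f^{(2j)} .
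\end{equation}

\subsection{The Corrected Entropy}\label{IIIB}

Equation (\ref{L1}) suggests adding the mean logarithm of the Jacobian $w$ to the entropy. Let $\Lambda(s)=\ln s$ for $s\ge1/4$, continued along its tangent for $s<1/4$. We define
\begin{equation}\label{R}
R(l)=S_\anc(l)+\ln l+\big\langle\Lambda(\nu+\theta n/l)-(1+\nu)\ln(n+1)\big\rangle ,
\end{equation}
where the average is taken over $p_\anc(n)$.

On $\mathcal X$ the argument of $\Lambda$ exceeds $1/4$ for large $l$. Indeed, $\theta>0$ if $\alpha\ge1$, and $x/l\to0$ if $\alpha<1$. So the terms added to $S_\anc$ are the average of $\ln w(x)+O(1/x)$, and $\langle1/(n+1)\rangle\lesssim l^{-\gamma}$ by Eq.~(\ref{crude}). We now use Eqs.~(\ref{cont}) and (\ref{L1}), together with the identity $\eta(wF)+wF\ln w=w\,\eta(F)$, and obtain
\[
R(l)=\int_{z(\mathcal X)}\eta(F)\,dz+\Ot(l^{-\delta}).
\]
The integral can be extended to all $z$. The upper end of $z(\mathcal X)$ is $l$ divided by a power of $\ln l$, and the tail beyond it contributes $\Ot(l^{-\alpha})$. The lower end is of order $(\ln l)^{-2\nu}$ for $\alpha<1$, is below $-\frac c2\ln l$ for $\alpha=1$, and is below $-l^{1-\delta}$ for $\alpha>1$. The tail beyond it is negligible.

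For $\alpha>1$ write $F=f(1+Y)$, so that
\[
\eta(F)=-F\ln f-f\,(1+Y)\ln|1+Y| .
\]
For every real $Y$, the function $(1+Y)\ln|1+Y|$ differs from its Taylor polynomial of degree $J$ by at most $C|Y|^{J+1}$. All moments of $f^{(j)}/f$ are finite, and $\lambda^{J+1}=O(l^{-\delta})$ by Eq.~(\ref{J}). We conclude that
\begin{equation}\label{law}
R(l)=H+\sum_{j=1}^Jh_j\lambda^j+\Ot(l^{-\delta}),\qquad H=\int\eta(f)\,dz,\qquad1<\mu<3 .
\end{equation}
The coefficients $h_j$ do not depend on $l$. The first is the Fisher information, $h_1=-\int f''\ln f=\int f'^2/f\equiv I_2>0$. This is the central formula of the paper: for $\mu\le2$ the corrected entropy has no correction larger than $\Ot(l^{-\delta})$, and for $\mu>2$ the only larger ones are powers of $l^{1-2\delta}$.

We record one more consequence of Eq.~(\ref{L1}). Put $U=m_lN(l)/l$ and $V=\Psi(l)N(l)\le U$. Solving the definition of $z(x)$ for $x$ shows that $(U,V)$ converges in law. The limit is $(1,0)$ for $\alpha\ge1$ and $cZ^{-\alpha}\,(1/(1-\alpha),1)$ for $\alpha<1$. By Eq.~(\ref{crude}), the powers of $U$ and the variable $\ln(U+m_l/l)$ are uniformly integrable. Hence
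\begin{equation}\label{logn}
\langle\ln(n+1)\rangle=\ln(l/m_l)+\mathrm{const}+o(1).
\end{equation}
Equations (\ref{R}) and (\ref{law}) now give $S_\anc=(1+\nu)\ln(l/m_l)-\ln l+\mathrm{const}+o(1)$. Anchored windows thus yield both branches of Eq.~(\ref{delta}). At $\mu=2$ they yield $\ln l-2\ln\ln l+\mathrm{const}+o(1)$.

\subsection{Speed of the Uncorrected Entropies}\label{IIIC}

We now take $2<\mu<3$ and find the exact size of the terms that Eq.~(\ref{R}) removes. In the variables of Eq.~(\ref{small}),
\[
-\ln w=\delta\ln l-(1+\delta)\ln m+G(\omega),\qquad G=(1+\delta)\ln u-\ln[\delta+(1-\delta)u].
\]
We have $G(0)=0$, and the derivative
\[
G'(\omega)=-\delta\,u^\delta\,\frac{1+\delta+(1-\delta)u}{[\delta+(1-\delta)u]^2}
\]
is bounded, with $G'(0)=-2\delta$. Therefore $\int(F-f)\,G(\varepsilon z)\,dz=O(|\lambda|\varepsilon)$. With $A=H-(1+\delta)\ln m$, Eqs.~(\ref{L1}) and (\ref{law}) give
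\[
S_\anc=\delta\ln l+A+E\,G(\varepsilon Z)+I_2\lambda+o(l^{1-2\delta}).
\]

The term of order $\varepsilon$ in $E\,G(\varepsilon Z)$ vanishes because $EZ=0$. Negative values of $Z$ contribute $O(\varepsilon^2)$ to $E[G(\varepsilon Z)+2\delta\varepsilon Z]$, so that
\[
E\,G(\varepsilon Z)=\int_0^\infty[G'(\omega)+2\delta]\Pr(\varepsilon Z>\omega)\,d\omega+O(\varepsilon^2).
\]
We have $|G'+2\delta|\le C\min(1,\omega)$, $\Pr(Z>z)\sim cz^{-\alpha}$ and $\varepsilon^\alpha=l^{1-\alpha}/m$. Dominated convergence yields
\begin{equation}\label{Sanc}
S_\anc(l)=\delta\ln l+A+B\,l^{2-\mu}+I_2\lambda+o\big(l^{2-\mu}+l^{1-2\delta}\big),
\end{equation}
where
\[
B=\frac cm\int_0^\infty\frac{G'(\omega)+2\delta}{\omega^\alpha}\,d\omega
=\frac{c\,\delta}m\Big[\frac2{\alpha-1}-\sum_{j\ge1}\frac{(1-\delta)^j}{j+1-\alpha}\Big].
\]
The second form is obtained with the variable $s=1-u$, for which
\[
G'\omega^{-\alpha}d\omega=-\delta\Big[1+\frac1{1-(1-\delta)s}\Big]s^{-\alpha}ds ,
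\]
by cutting the integral at a small $s$ and expanding the fraction. The series is at most $(\alpha-1)/(2-\alpha)$. Hence $B>0$ for $\alpha<\sqrt3$, which includes the range $\alpha<\sqrt2$ where this term leads.

We turn to moving windows. By Eq.~(\ref{mw}) their transform has the extra factor $1+(\Psi_0-m)/m+\Oc(|k|)$. This adds the term $(\Psi_0-m)e^{x\phi}$ to Eq.~(\ref{e3}), with a further error $e^{imxk}\Oc(|k|^{2\alpha-2})$. By Eq.~(\ref{jac}) the new term has the inverse transform
\[
\frac{\delta\,zf(z)}x=w(x)\,\delta\varepsilon zf(z)\,\frac{u^\delta}{\delta+(1-\delta)u}.
\]
Fix $0<t<\alpha-1$. The last fraction is $1+O(|\omega|^t)$, and $G(\omega)=O(|\omega|^t)$. The mass of $p_\mov$ outside $\mathcal X$ is $\Ot(l^{1-\alpha})$, as we see by asking whether the first event comes before $l/2$ and using Eq.~(\ref{crude}). So Eq.~(\ref{L1}) holds for $p_\mov$, with $F+\delta\varepsilon zf$ in place of $F$ and with the error $\Ot(\varepsilon^{1+t}+l^{-\delta})$.

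We repeat the calculation of the entropy, now using $|(1+Y)\ln|1+Y|-Y|\le C|Y|^{1+t}$ and $E|Z|^{1+t}<\infty$. The average of $G$ is $O(\varepsilon^{1+t}+l^{-\delta})$, and we find
\begin{equation}\label{Smov}
S_\mov(l)=\delta\ln l+A+\delta I_1\varepsilon+I_2\lambda+o\big(l^{\delta-1}+l^{1-2\delta}\big),\qquad I_1=-\int zf\ln f\,dz .
\end{equation}

The coefficient $I_1$ never vanishes. Comparing Fourier transforms shows that $zf(z)=\alpha c\int_0^\infty[f(z-s)-f(z)]s^{-\alpha}ds$. The tails of $f$ allow us to exchange the integrals, and
\[
I_1=\alpha c\int_0^\infty\frac{ds}{s^\alpha}\int f(z)\ln\frac{f(z)}{f(z+s)}\,dz>0,
\]
since the inner integral is a relative entropy. The term $\delta I_1\varepsilon$ is due to the incomplete waiting time at the start of a moving window. It is larger than the contribution $\Ot(l^{2-\mu})$ of the peak at $n=0$, and anchoring removes it exactly.

For the law of Ref.~\cite{gpr} the term $I_2\lambda$ does not vanish either. In that case $n\Psi(n)=T^\alpha(T+n)^{1-\alpha}-T\Psi(n)$. Comparing the sum of the first term with an integral gives $m'\le T-T^2/(2-\alpha)-Tm<0$, and therefore $v<0$.

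\subsection{Comparison with the Symmetric Velocity Model}\label{IIID}

Let $2<\mu<3$, let the velocity change sign at each event, and use moving windows. The displacement is $r-r'$, where $r$ and $r'=l-r$ are the times spent moving in the two directions. Let $q_n^{(j)}$ be the inverse transform of $\hat\Psi^j\hat\psi^{\,n}$. Sorting the windows by their first and last velocity we get, for $0<r<l$,
\begin{align*}
p_\svm(r)=\frac1{2m}\sum_{n\ge0}\Big[&2q_n^{(1)}(r-1)\,q_n^{(1)}(r'-1)\\
&+q_n^{(2)}(r-2)\,q_{n+1}^{(0)}(r')+q_{n+1}^{(0)}(r)\,q_n^{(2)}(r'-2)\Big].
\end{align*}

Put
\[
g_n(y)=\Big(1+\frac{nv}2\partial_y^2\Big)n^{-\delta}f(yn^{-\delta}),\qquad\rho=l^{\delta-1}+l^{2-4\delta}.
\]
Consider first $l/4m\le n\le l/m$. We use Eqs.~(\ref{e2}) and (\ref{point}) with $a=\min(\alpha-1,4-2\alpha)$. Each factor $q^{(j)}$ equals $m^jg_n(y)+\Ot(\rho/(|y|+l^\delta))$, where $y$ is $y_1=r-mn$ or $y_2=r'-mn$. Moreover $|g_n|$, $l|\partial_ng_n|$ and $l^\delta|g_n'|$ are all bounded by $Cl^{-\delta}(1+|y|/l^\delta)^{-1-\alpha}$.

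The map $(r,n)\mapsto(y_1,y_2)$ is affine and invertible, so sums of these majorants over $r$ and $n$ are bounded by products of integrals. This has four consequences for the $L^1$ error.
\begin{enumerate}
\item Replacing the summand by $2m\,g_n(y_1)g_n(y_2)$ costs $\Ot(\rho)$.
\item Replacing $g_n$ by $g_{l/2m}$ costs $O(\varepsilon)$, because $|n-l/2m|=|y_1+y_2|/2m$.
\item The resulting approximation has mass $O(\varepsilon^\alpha)$ outside the ranges of $n$ and $r$ considered. By normalization the exact law has mass $\Ot(\rho)$ there.
\item Replacing the sum over $n$ by an integral, and $r$ by a real variable, costs $O(l^{-\delta})$.
\end{enumerate}

We are left with the difference of two independent variables of signed density $g_{l/2m}$. In units of $(l/m)^\delta$ its density is $f_s+\lambda f_s''+O(\lambda^2)$ in $L^1$, where $f_s$ is the symmetric stable density with transform $|e^{\phi}|$. Equation (\ref{cont}) and the expansion used for Eq.~(\ref{law}) give
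\begin{equation}\label{Ssvm}
S_\svm(l)=\delta\ln l+A'+I_2'\lambda+\Ot\big(l^{\delta-1}+l^{2-4\delta}\big),\qquad I_2'=\int f_s'^2/f_s>0,
\end{equation}
with a constant $A'$.

We can now compare Eqs.~(\ref{Smov}) and (\ref{Ssvm}). For $2<\mu<5/2$ the correction of the AJM is exactly of order $l^{\delta-1}$, and that of the SVM is no larger, up to logarithms. For $5/2<\mu<3$ and $v\ne0$, both are exactly of order $l^{1-2\delta}$. In neither range does asymmetry improve the exponent. The dividing value is the one found for the propagator in Ref.~\cite{miron}.

The numerical comparison of Ref.~\cite{gpr} was made at exactly $\mu=5/2$. There the two corrections in Eq.~(\ref{Smov}) are both of order $l^{-1/3}$ and, since $v<0$, they have opposite signs. We have not evaluated how far they cancel. Table \ref{tab} collects the exponents.

\section{The Method Applied to a Finite Sequence}\label{IV}

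The corrected entropy contains $\nu$ and $\theta$, which are unknown. We estimate $\theta$ from the data, and we look for the trial value $d$ of $\nu$ that makes $R$ independent of $l$, apart from the powers of $\lambda$.

Let $d$ range over an interval $[d_-,d_+]$ with $1/2<d_-<\nu<d_+$. Choose $J\ge1$ with $(J+1)(2-1/d_-)\ge1$, which ensures Eq.~(\ref{J}). Let $l$ be of order $M^s$, with $0<s<1$. As anchors we use the $K$ events with $t_j\le M-2^{J+1}l$. Let $\bar m_l$ and $\bar\Psi(l)$ be the averages of $\min(\tau_{j+1},l)$ and of $\mathbf 1(\tau_{j+1}>l)$ over the anchors. We define
\begin{align*}
\bar\theta_l(d)&=(1-d)\,\bar m_l+d\,l\,\bar\Psi(l),\\
\bar R(l,d)&=\bar S_\anc(l)+\ln l+\sum_n\bar p(n)\Big[\Lambda\big(d+\bar\theta_l(d)\,n/l\big)-(1+d)\ln(n+1)\Big].
\end{align*}
The powers of $\lambda$ are removed by Richardson extrapolation, with weights given by
\[
\sum_{i=0}^Ja_i(d)\,y^i=\prod_{j=1}^J\frac{y-2^{j(1-2d)}}{1-2^{j(1-2d)}} .
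\]
Our estimate is $\bar\mu=1+1/\bar d$, where $\bar d$ is the zero of
\begin{equation}\label{Phi}
\Phi(d)=\sum_{i=0}^Ja_i(d)\big[\bar R(2^{i+1}l,d)-\bar R(2^il,d)\big].
\end{equation}
In the rest of this section, bounds on random quantities hold with probability tending to one.

We begin with the sampling error of the histogram. Fix $n$, and let $B_j$ be the indicator that the window anchored at $t_j$ contains $n$ events. It depends only on $\tau_{j+1},\dots,\tau_{j+n+1}$. Let $1\le i\le n$ and condition on $\tau_1,\dots,\tau_{n+1}$. Then $B_i=1$ requires the process restarted at $t_{n+1}$ to have exactly $i-1$ events in the known time $t_i+l-t_{n+1}$. Hence
\[
E\,B_0B_i\le p_\anc(n)\,\kappa_{i-1},\qquad\kappa_i=\sup_t\Pr(N(t)=i).
\]
The bound on $|\hat\psi|$ gives $\sup_t\Pr(t_i=t)\le Ci^{-\nu}$. We split the convolution $\Pr(N(t)=i)=\sum_r\Pr(t_i=t-r)\Psi(r)$ at $L=\lceil i^\nu\rceil$ and get $\kappa_i\le Ci^{-\nu}m_L+\Psi(L)$. Consequently
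\[
\Sigma\equiv1+2\sum_{i<l}\kappa_i\lesssim l^{\gamma-\delta}.
\]
A sum of $L\le n+1$ consecutive $B_j$ thus has second moment at most $L\,p_\anc(n)\,\Sigma$.

The number $K$ is random, so we need a maximal inequality. Group the indices $j<K_0$ into blocks of length $\min(n+1,K_0)$. The even blocks are independent, and so are the odd ones, so Doob's inequality applies to each family. A centered sum over an incomplete block is bounded by the total of the block plus its mean. It follows that
\begin{equation}\label{max}
E\max_{K'\le K_0}\Big|\sum_{j<K'}\big[B_j-p_\anc(n)\big]\Big|^2\le C\,K_0\,p_\anc(n)\,\Sigma .
\end{equation}

We also need $\sum_n\sqrt{p_\anc(n)}\lesssim l^{\delta/2}$. For $\alpha\le1$ this follows from the Cauchy--Schwarz inequality, because the mass beyond $n=\Ot(l^\alpha)$ is negligible. For $\alpha>1$ we apply that inequality with the weight $l^\delta+|l-mn|$. The reciprocal of the weight has the sum $\Ot(1)$, and by Eq.~(\ref{L1}) its mean is $\Ot(l^\delta+l^{1-\delta})=\Ot(l^\delta)$.

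By Eq.~(\ref{crude}), $K$ equals $M^\gamma$ up to logarithmic factors. Taking square roots in Eq.~(\ref{max}), summing over $n$ and using Markov's inequality, we get
\begin{equation}\label{hist}
\sum_n|\bar p(n)-p_\anc(n)|\lesssim\Big(\frac{\Sigma\,l^\delta}{M^\gamma}\Big)^{1/2}\lesssim\Big(\frac lM\Big)^{\gamma/2}.
\end{equation}

Next we treat $\bar\theta_l$. Equation (\ref{ml}), or Eq.~(\ref{tail}) at $\alpha=1$, gives
\[
(1-\nu)m_l+\nu l\Psi(l)=\theta+O(l^{-\alpha}).
\]
The variables $\min(\tau,l)$ and $l\,\mathbf 1(\tau>l)$ have variance $O(l^{2-\alpha})$. By Kolmogorov's inequality, $\bar m_l$ and $l\bar\Psi(l)$ have errors $\Ot(l^{1-\alpha/2}M^{-\gamma/2})$. By Eq.~(\ref{crude}) and a union bound, every observed count satisfies $n/l\lesssim l^{\gamma-1}$. The errors in the argument of the Lipschitz function $\Lambda$ are therefore $\Ot(l^{-\delta}+(l/M)^{\gamma/2})$. Together with Eqs.~(\ref{cont}) and (\ref{hist}), this shows that $\bar R(l,\nu)-R(l)$ obeys the same bound.

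At $d=\nu$ the combination in Eq.~(\ref{Phi}) annihilates the constant and all the powers of $\lambda$ in Eq.~(\ref{law}). Thus
\begin{equation}\label{Phinu}
\Phi(\nu)\lesssim l^{-\delta}+(l/M)^{\gamma/2}.
\end{equation}

It remains to locate the zero. The function $\Lambda'$ is bounded and Lipschitz, so the same sampling bounds give, uniformly in $d$,
\[
\partial_d\bar R(l,d)=-\langle\ln(n+1)\rangle+E\big[\Lambda'\big(d+(1-d)U+dV\big)(1-U+V)\big]+o(1).
\]
By Section \ref{IIIB} the second term has a limit as $l\to\infty$, and the convergence is uniform in $d$ because $EU^2$ is bounded. By Eq.~(\ref{logn}), the derivative of each bracket in Eq.~(\ref{Phi}) tends uniformly to $-\gamma\ln2$. Each bracket also tends to zero at $d=\nu$, so all of them have the same limit $-(d-\nu)\gamma\ln2$. Since $\sum a_i=1$ and $\sum a_i'=0$, we get $\Phi'\to-\gamma\ln2$ uniformly.

Therefore $\Phi$ has exactly one zero in $[d_-,d_+]$, and Eq.~(\ref{Phinu}) gives
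\begin{equation}\label{final}
|\bar\mu-\mu|\lesssim l^{-\delta}+\Big(\frac lM\Big)^{\gamma/2},\qquad1<\mu<3 .
\end{equation}
The choice $s=\max\{1/3,\alpha/(\alpha+2)\}$ proves Eq.~(\ref{main}). This choice can be made from the data. A first pass with $s=1/3$ determines $\alpha$ within a negative power of $M$, and hence determines $M^s$ within a factor $1+o(1)$. After rounding to a power of $2$, the window length is one of at most three deterministic values, and Eq.~(\ref{final}) holds for each of them.

Finally we show that the exponent is optimal for $2<\mu<3$. In this region the constants in our estimates depend on the waiting times only through $\alpha$, $c$, $c_1$ and the constant in the remainder of Eq.~(\ref{tail}), and they are locally bounded in these parameters. So Eq.~(\ref{main}) is uniform over classes of laws in which these parameters stay in compact sets.

For the converse we adapt the two-point argument of Hall and Welsh \cite{hallwelsh}. Let $\Delta=M^{-1/(\alpha+2)}$ and compare
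\[
\Psi_1(n)=(1+n)^{-\alpha},\qquad\Psi_2(n)=\Psi_1(n)\,\max\{1,\Delta(1+n)\}^{-\Delta}.
\]
The second law satisfies Eq.~(\ref{tail}) with the index $\alpha+\Delta$ and with constants bounded in $M$. This is because $\Delta|\ln[\Delta(1+n)]|\le1/(1+n)$ whenever $\Delta(1+n)\le1$. Both laws therefore belong to one class of the kind just described.

They are the rounded versions of two continuous laws that agree except on a tail of probability $\Delta^\alpha$, where they are Pareto laws with indices differing by $\Delta$. Their relative entropy is thus $O(\Delta^{\alpha+2})=O(1/M)$. The sequence is determined by the first $M$ waiting times, so the relative entropy between the two laws of the sequence stays bounded. The sum of the two error probabilities of any test then stays away from zero. Hence every estimate of $\mu$, under one of the two laws, errs by at least $\frac12M^{-1/(\mu+1)}$ with a probability bounded away from zero.

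\section{Concluding Remarks}\label{V}

The scaling law of Ref.~\cite{gpr} is approached slowly, for three separate reasons. The first is the incomplete waiting time at the start of a moving window. It gives the correction $l^{\delta-1}$ for $\mu>2$, and for $\mu<2$ it destroys the measured scaling. The second is the nonlinear relation between the count and the stable variable, which gives $l^{2-\mu}$. The third is the finite part of the variance, which gives the powers of $l^{1-2\delta}$. Anchoring removes the first, the Jacobian the second, and extrapolation the third.

What remains is $\Ot(l^{-\delta})$, the size of one cell relative to the width of the distribution. This improves on moving windows at every $\mu$ between $2$ and $3$, and the gain is largest near $\mu=2$, where the heartbeat indices of Ref.~\cite{gpr} lie. At $\mu=2.15$, for instance, the exponent of the systematic error rises from $0.13$ to $0.87$. Since the method measures $1/(\mu-1)$ on both sides of $\mu=2$, no second walking rule is needed to decide between the branches of Eq.~(\ref{delta}).

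Our results are asymptotic. We have neither evaluated the constants nor tested the method on data, and the extrapolation needs more terms as $\mu$ approaches $3$. For $\mu<2$ we do not claim optimality: there the rate of direct tail estimates \cite{hall} corresponds to $M^{-(\mu-1)/(\mu+1)}$, which is better than Eq.~(\ref{main}). The extension to correlated waiting times, and to events mixed with noise, is left open.

\begin{table}[!h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Prescription for the AJM & $1<\mu<2$ & $2<\mu<3$\\
\hline
Moving windows & entropy tends to $0$ & $\min\{\frac{\mu-2}{\mu-1},\frac{3-\mu}{\mu-1}\}$\\
Anchored windows & scaling recovered & $\min\{\mu-2,\frac{3-\mu}{\mu-1}\}$\\
Corrected and extrapolated & $\mu-1$ & $\frac1{\mu-1}$\\
\hline
\end{tabular}
\caption{\label{tab}The exponent with which the systematic error decays in $l$. In the last column the first two entries are exact when $v\neq0$, except possibly where the two terms of the minimum coincide. The last row gives the exponents guaranteed up to logarithms.}
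\end{table}

\end{document}
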